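\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,cite,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\onehalfspacing

\title{Sparse vertex cutsets by counting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bessy, Rauch, Rautenbach, and Souza proved that, for $\Delta\geq 3$,
a connected graph with at least $2\Delta+4$ vertices and maximum degree at most $\Delta$
can be disconnected by removing at most $\Delta$ vertices
that induce a subgraph of maximum degree at most $\Delta-3$.
We give a short proof that consists of contracting edges and a single edge count.
It also lowers $2\Delta+4$ to $2\Delta+1$.\\[3mm]
{\bf Keywords:} Vertex cutset; fragile graph; edge contraction
\end{abstract}

\section{Introduction}

A theorem of Chen and Yu \cite{chyu}, conjectured by Caro,
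provides an independent cutset in every graph of order $n$ and size at most $2n-4$.
Later work concerns the order of such cutsets \cite{chfaja,chtazh},
the extremal graphs \cite{lepf,rara},
and cutsets that induce forests or degenerate graphs \cite{chrara,harara}.
Bessy, Rauch, Rautenbach, and Souza \cite{beraraso}
asked how sparse a cutset one can find when the maximum degree is bounded.
The purpose of this note is to simplify the proof of their main theorem.

All graphs are finite and simple.
A {\it cutset} of a graph $G$ is a set $S$ of vertices
whose removal leaves a disconnected graph.
Following \cite{beraraso}, we write $\Delta_G(S)$
for the maximum degree of the induced subgraph $G[S]$.
A {\it non-neighbor} of a vertex $u$ is a vertex outside the closed neighborhood of $u$.

If $G$ has maximum degree at most $\Delta$,
then every minimal cutset $S$ satisfies $\Delta_G(S)\leq \Delta-2$,
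since each of its vertices has neighbors in two components of $G-S$.
The main theorem of \cite{beraraso}, which we quote from the arXiv version,
improves this by one.

\begin{theorem}[Bessy, Rauch, Rautenbach, and Souza \cite{beraraso}]\label{theorem1}
For every integer $\Delta\geq 3$,
every connected graph $G$ with at least $2\Delta+4$ vertices
and maximum degree at most $\Delta$
has a cutset $S$ with $|S|\leq \Delta$ and $\Delta_G(S)\leq \Delta-3$.
\end{theorem}

The proof in \cite{beraraso} is the only earlier one that we know for general $\Delta$.
It starts with the neighborhood of a vertex and builds a sequence of sets $S_i$
together with growing components $U_i$ of $G-S_i$.
It distinguishes two kinds of steps, according to whether $|S_i|$ drops.
The number of steps is then bounded by three estimates
for the potential $m_i-2|S_i|$,
where $m_i$ counts the edges between $S_i$ and $U_i$.

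We keep the local step of \cite{beraraso} but carry it out as an edge contraction.
This makes the two sequences, the two kinds of steps, and the potential unnecessary.
Each step destroys one vertex and at least $\Delta-1$ edges,
whereas $G$ has at most $\Delta/2$ edges per vertex,
and this forces half of the vertices to survive.
The idea of contracting an edge of a triangle
and looking for a cutset that avoids the new vertex
goes back to the induction of Chen and Yu \cite{chyu}.
Contractions are also used in \cite{beraraso},
to reduce a different statement to the theorem of Chen and Yu.

Our argument gives the following form of Theorem \ref{theorem1},
which implies the original one because $\delta\leq\Delta$.
Section \ref{section2} contains the proofs, which rely on no earlier result.

\begin{theorem}\label{theorem2}
For every integer $\Delta\geq 3$,
every connected graph $G$ of minimum degree $\delta$,
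maximum degree at most $\Delta$, and order $n\geq 2\delta+3$
has a cutset $S$ with $|S|\leq \delta$ and $\Delta_G(S)\leq \Delta-3$.
\end{theorem}

In terms of $\Delta$ alone, the same count yields a little more.

\begin{proposition}\label{proposition1}
Theorem \ref{theorem1} remains true with $2\Delta+1$ in place of $2\Delta+4$.
\end{proposition}

For $\Delta=3$, Proposition \ref{proposition1} also follows from a result of
Cheng, Tang, and Zhan \cite{chtazh},
and it is sharp because the triangular prism has no independent cutset.
For no $\Delta$ can the bound on the order be lowered to $2\Delta-4$.
To see this, take two disjoint paths of order $\Delta-2$ and add all edges between them.
The resulting graph has maximum degree at most $\Delta$.
Any cutset must contain one of the paths entirely and some vertex of the other,
and that vertex has at least $\Delta-2$ neighbors in the cutset.

\section{Proofs}\label{section2}

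To {\it contract} an edge $uv$ {\it into} $u$,
we delete $v$ and join $u$ to those of its non-neighbors that were adjacent to $v$.
The non-neighbors of $u$ keep their degrees,
and no degree other than that of $u$ can increase.
Since contraction preserves connectedness,
a cutset of the new graph that avoids $u$ is a cutset of the old graph,
and it induces the same subgraph in both.

\begin{proof}[Proof of Theorem~\ref{theorem2}]
Fix a vertex $u$ of degree $\delta$.
If $\delta=1$, then its neighbor is a cut vertex, so let $\delta\geq 2$.
We apply the following rule as long as possible.
\begin{quote}
If $u$ has a non-neighbor and some edge $uv$ lies in at least $\Delta-2$ triangles,
then contract $uv$ into $u$.
\end{quote}
Such a vertex $v$ is adjacent to at most one non-neighbor of $u$.
Thus $u$ loses one neighbor and gains at most one, and no degree ever increases.
Each contraction reduces the order by one and the size by at least $\Delta-1$:
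we lose $uv$ and one further edge for each triangle containing it.
Let $H$ be the final graph, reached after $k$ contractions.

If $u$ has a non-neighbor in $H$,
then $S=N_H(u)$ is a cutset of $H$, and hence of $G$, with $|S|\leq\delta$.
As the rule no longer applies,
every vertex of $S$ has at most $\Delta-3$ neighbors in $S$, and we are done.

Otherwise, $u$ is adjacent to all $n-k-1$ other vertices of $H$.
Then $n-k\leq \delta+1<n/2$, so $k>n/2$.
Let $w$ be a non-neighbor of $u$ just before the last contraction.
It was never adjacent to $u$ until then, so $d_H(w)=d_G(w)\geq 2$.
Hence $H$ has an edge besides the $n-k-1$ edges at $u$, and
\begin{equation}\label{e1}
n-k\;\leq\;|E(H)|\;\leq\;\frac{\Delta n}{2}-(\Delta-1)k.
\end{equation}
This rearranges to $(\Delta-2)k\leq(\Delta-2)n/2$, which contradicts $k>n/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition1}]
Let $G$ have order $n\geq 2\Delta+1$.
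If its minimum degree is less than $\Delta$, then Theorem \ref{theorem2} applies.
So let $G$ be $\Delta$-regular, and contract edges as above.
Again, we are done unless $u$ is adjacent to all other vertices of $H$,
in which case $k\geq n-\Delta-1>n/2-1$.
Now $w$ has degree $\Delta$, so it contributes $\Delta-1$ edges that avoid $u$,
and we may add $\Delta-2$ to the left-hand side of (\ref{e1}).
This gives $k\leq n/2-1$, a contradiction.
\end{proof}

\end{document}
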